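\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\d{{\rm d}}
\newcommand{\half}{\tfrac12}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cW}{{\cal W}}

\begin{document}

\title{Equivalence of non-expanding gravitational waves\\ beyond a single impulse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Kundt class $P(\Lambda)$ of non-expanding type $N$ vacuum waves
in any dimension $D\ge4$. In four dimensions its canonical subclasses are known
to coincide when the profile is a single $\delta$-function. We determine how far
this equivalence extends.

Sandwich waves of all subclasses converge to the same Lipschitz metric, uniformly
and in every $W^{1,p}$, $p<\infty$. For two or more impulses the subclasses form
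a strictly increasing chain. For smooth profiles the equivalence survives in
approximate form: every wave is locally a $C^{1,\sigma}$ limit of generalized
Kundt waves for all $\sigma<1$, and for $\Lambda<0$ the generalized {\it pp}-waves
and generalized Siklos waves have the same closure.

We find the local closure of each subclass and prove that the exponent is sharp:
under $C^2$ convergence the classifying invariant is continuous.
\end{abstract}

\noindent PACS class: 04.20.Jb, 04.30.Nk, 04.50.-h

\medskip\noindent Keywords: impulsive waves, Kundt class, cosmological constant

\section{Introduction}

The geometry of impulsive gravitational waves goes back to Penrose \cite{Pen},
who joined two halves of Minkowski space along a null hypersurface after shifting
its generators. The best known non-expanding example is the ultrarelativistic
limit of the Schwarzschild metric found by Aichelburg and Sexl \cite{AS}. Hotta
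and Tanaka \cite{HT} obtained its counterpart with a cosmological constant, and
Penrose's construction of non-expanding waves was extended to $\Lambda\ne0$ in
\cite{PG}.

The same space-times arise when the profile of a smooth wave is shrunk. The
relevant smooth waves form the Kundt class $P(\Lambda)$ \cite{Kundt}, which
Ozsv\'ath, Robinson and R\'ozga \cite{ORR} divided into subclasses by the sign of
an invariant $\kappa$ (see also \cite{BP}). The class was extended to higher
dimensions in \cite{Obu}, and was classified there by Ortaggio, Vold\v{r}ich and
Barrientos \cite{OVB}. Podolsk\'y \cite{P98} discovered that in four dimensions
the canonical metrics of the subclasses, which are invariantly different for smooth
profiles, are related by coordinate transformations when the profile is a single
$\delta$-function. (For $\kappa=0$, $\Lambda<0$ he treated the Siklos case
\cite{Sik}.) This is an identity between distributional metrics, which lie outside
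the class where curvature is stably defined \cite{GT}. It does not say whether the
smooth geometries approach one another, or whether anything similar holds for
other profiles.

Later rigorous work has compared the distributional and the continuous form of an
impulse. Kunzinger and Steinbauer \cite{KS} for $\Lambda=0$, and S\"amann,
Schinnerl, Steinbauer and \v{S}varc \cite{SSSS} for $\Lambda\ne0$, regularized the
$\delta$-function in a four- or five-dimensional {\it pp}-wave. They showed that
the two forms are its distributional limits in different coordinates. Mondino,
Ryborz and S\"amann \cite{MRS} recently constructed uniform approximations of the
continuous form with Ricci curvature bounded below. For $D=4$ and $\Lambda=0$, Luk
and Rodnianski \cite{LR} obtained impulsive waves without symmetry as limits of
smooth vacuum solutions. None of these works compares the subclasses of
$P(\Lambda)$.

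Here we make that comparison, for all $\Lambda$ and all $D\ge4$. We prove that the
impulsive limit exists in a strong sense and is the same for all members of the
class (Theorem~\ref{T1}). We then find the exact relations between the subclasses
for any finite number of impulses (Theorem~\ref{T2}). Finally, we show that the
equivalence persists for {\it smooth} profiles as a density statement, and we
determine its precise extent (Theorems~\ref{T3} and~\ref{T4}). As in \cite{P98},
all statements are local.

Several of our tools are borrowed. Coordinates carried by transversal null
geodesics are used in \cite{KS,SSSS}. The principle that rough dependence on one
null variable is offset by smoothness in the others underlies \cite{LR}. The
description of the subclasses by families of null hyperplanes is developed in
\cite{GDP}, and Kundt metrics are generated from curves in \cite{GST}.
Lemma~\ref{L1} is a version of Gromov's one-dimensional convex integration
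\cite{Gro}.

Section~2 describes the class $P(\Lambda)$. In section~3 we introduce continuous
coordinates for arbitrary profiles and prove that the metric depends continuously
on its data. One impulse is treated in section~4, several impulses in section~5
and smooth profiles in section~6. The obstructions to any further equivalence are
derived in section~7.

\section{The class $P(\Lambda)$ and its subclasses}

Let $D=n+2$ with $n\ge2$, and put $\lambda=2\Lambda/[n(n+1)]$. The signature is
$(-+\dots+)$. Let $(\Sigma,\gamma)$ be the simply connected Riemannian $n$-space
of curvature $\lambda$, with connection $\nabla$ and Laplacian $\Delta$. For a
function $f$ on $\Sigma$ we write
\[
 \cT f=\nabla\nabla f+\lambda f\gamma .
\]
The Ricci identity shows that $\cT f$ is a Codazzi tensor,
$\nabla_k(\cT f)_{ij}=\nabla_i(\cT f)_{kj}$. The solutions of $\cT Q=0$ form a
vector space $\cA$ of dimension $n+1$. An element of $\cA$ is fixed by
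$\alpha=Q(o)$ and $\beta=\nabla Q(o)$ at one point $o$, and
\[
 \kappa(Q)=|\nabla Q|^2+\lambda Q^2=|\beta|^2+\lambda\alpha^2
\]
is constant on $\Sigma$.

The class $P(\Lambda)$ consists of the metrics
\begin{equation}\label{metric}
 g=|\d x+w\nabla Q\,\d u|^2-2Q\,\d u\,\d w+(\lambda Q^2w^2+QH)\,\d u^2 ,
\end{equation}
where $x\in\Sigma$, $Q(u,\cdot)\in\cA$, $Q>0$, and $H(u,x)$ satisfies
\begin{equation}\label{vac}
 \Delta H+n\lambda H=0 .
\end{equation}
For $n=2$ this is the metric of \cite{ORR,P98} with reversed signature, $Q=q/p$
and $w=Qv$. For general $n$ the same substitution, with $v$ reversed and $H$
rescaled, gives the vacuum metrics of \cite{OVB}. By a {\it smooth wave} on an
open set we mean the pull-back of (\ref{metric}), (\ref{vac}) by a local
diffeomorphism. The subclasses are
\[
\begin{array}{lll}
 \Lambda=0: & \kappa>0: & PK\ \ \mbox{(Kundt waves)}\\
            & \kappa=0: & PP\ \ \mbox{({\it pp}-waves)}\\[3pt]
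 \Lambda>0: & \kappa>0: & I\ \ \mbox{(generalized Kundt waves)}\\[3pt]
 \Lambda<0: & \kappa>0: & I\ \ \mbox{(generalized Kundt waves)}\\
            & \kappa<0: & II\ \ \mbox{(generalized {\it pp}-waves)}\\
            & \kappa=0: & III\ \ \mbox{(generalized Siklos waves).}
\end{array}
\]
The Siklos waves $III_K\subset III$ are those for which all the $Q(u,\cdot)$ are
proportional to one function. We count $PK$ as the subclass $I$ for $\Lambda=0$.
A general wave need not belong to any subclass, because $\kappa$ may change sign
with $u$.

\medskip\noindent{\bf A. Curvature.}
Let $\vartheta^i$ be an orthonormal coframe of $\gamma$ with connection forms
$\omega^i{}_j$, and let subscripts on $Q$ and $H$ denote frame derivatives. Then
$g=\theta^i\theta^i-2\theta^+\theta^-$ with
\[
 \theta^i=\vartheta^i+wQ_i\,\d u,\qquad \theta^+=Q\,\d u,\qquad
 \theta^-=\d w-\half(\lambda Qw^2+H)\,\d u .
\]
We denote the dual frame by $e_i$, $e_+$ and $e_-=k=\partial_w$. Using $\cT Q=0$
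we get
\begin{align*}
 \d\theta^+&=Q_i\,\theta^i\wedge\d u,\\
 \d\theta^i+\omega^i{}_j\wedge\theta^j&=Q_i\,\theta^-\wedge\d u-\lambda w\,\theta^i\wedge\theta^+,\\
 \d\theta^-&=-\lambda w\,\theta^-\wedge\theta^+-\half(\lambda w^2Q_i+H_i)\,\theta^i\wedge\d u .
\end{align*}
The connection forms are therefore
\begin{equation}\label{conn}
\begin{aligned}
 &\Gamma^i{}_j=\omega^i{}_j,\qquad \Gamma^+{}_+=-\Gamma^-{}_-=\lambda w\,\theta^+,\qquad
 \Gamma^i{}_-=\Gamma^+{}_i=Q_i\,\d u,\\
 &\Gamma^i{}_+=\Gamma^-{}_i=\lambda w\,\theta^i-\half(\lambda w^2Q_i+H_i)\,\d u .
\end{aligned}
\end{equation}
The curvature forms equal $\lambda\,\theta^a\wedge\theta_b$, except that
\begin{equation}\label{curv}
 \Omega^i{}_+=\Omega^-{}_i=\lambda\,\theta^i\wedge\theta_++\Psi_{ij}\,\theta^j\wedge\theta^+,
 \qquad \Psi=-\frac{\cT H}{2Q} .
\end{equation}
Hence (\ref{vac}) is the vacuum equation, and $\Psi_{ij}$ are the only independent
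components of the Weyl tensor $\cW$. Contracting $\cW$ with a vector $X$ gives
zero if and only if $X^+=0$ and $\Psi_{ij}X^j=0$. Where $\cW\neq0$, the only
{\it null} direction annihilating $\cW$ is thus that of $k$.

\medskip\noindent{\bf B. Invariants.}
By (\ref{conn}) the wave fronts $u={\rm const.}$ are totally geodesic and
$\partial_w$ is parallel along them. For any normalization of $k$ we have
\begin{equation}\label{rec}
 k^b{}_{;a}=-k_a\tau^b+\eta_ak^b,\qquad \tau_ak^a=0 .
\end{equation}
For $k=\partial_w$ one can take $\eta=0$ and $\tau=Q^{-1}Q_ie_i-\lambda wk$.
Rescaling $k$ by $e^\phi$ adds $\d\phi$ to $\eta$, and the only other freedom is
to add the same multiple of $k$ to $\tau$ and $\eta$. Consequently
\begin{equation}\label{chi}
 \chi=\tau_a\tau^a+\lambda=\kappa/Q^2
\end{equation}
depends only on $g$ and the direction of $k$.

Put $\varpi_a=\tau_a-\eta_a$, so that $k_{(a;b)}=-k_{(a}\varpi_{b)}$. Then $k$ can
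locally be rescaled to a Killing vector if and only if $\d\varpi=0$. For
$k=\partial_w$ we find $\varpi=\d_x\log Q+\kappa wQ^{-1}\d u$. So $\d\varpi=0$
means that $\kappa=0$ and $\partial_u\d_x\log Q=0$, which characterizes $PP$ and
$III_K$.

\medskip\noindent{\bf C. The background.}
For $\lambda\ne0$ we realize $\Sigma$ in the quadric $x\cdot x=1/\lambda$ of a
flat $(n+1)$-space. For $\lambda=0$ we take $\Sigma=\mathbb R^n$. Every
$A\in\cA$ is then of the form $A(x)=a_0+a\cdot x$, with $a_0=0$ if $\lambda\neq0$,
and $\kappa(A)=a\cdot a$. Suppose that $H=0$ on an interval with end point $u_*$,
and let $A=\int_{u_*}^uQ\,\d u$. The map
\begin{equation}\label{emb}
 Z^+=A(x)+\half\kappa(A)\,w,\qquad Z^-=w,\qquad Z=x+wa
\end{equation}
pulls $\d Z\cdot\d Z-2\d Z^+\d Z^-$ back to (\ref{metric}), as substitution shows.
For $\lambda\neq0$ its image lies in the quadric $Z\cdot Z-2Z^+Z^-=1/\lambda$. The
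front labelled by $u$ is mapped into the null hyperplane $\ell_A=0$, where
\begin{equation}\label{ell}
 \ell_A=Z^+-a\cdot Z-a_0+\half\kappa(A)Z^- .
\end{equation}
On that front $\d\ell_A=\theta^+$. Note that (\ref{emb}) involves $Q$ only through
its integral.

\medskip\noindent{\bf D. Cones in $\cA$.}
We fix a closed geodesic ball $B\subset\Sigma$ with centre $o$ and radius $R$
(smaller than a hemisphere if $\lambda>0$). Integrating $\cT Q=0$ along radii shows
that $Q>0$ on $B$ if and only if $|\beta|<\nu\alpha$, for a constant $\nu=\nu(R)>0$.
We call this open convex cone ${\cal P}$. For $\lambda\le0$ put
$\mu=\sqrt{-\lambda}$. Then $\nu=\mu\coth\mu R$, or $\nu=1/R$ if $\mu=0$, so that
$\nu>\mu$. The parts of ${\cal P}$ with a given sign of $\kappa$ are
\[
 \cC_+=\{\mu\alpha<|\beta|<\nu\alpha\},\qquad
 \cC_0=\{|\beta|=\mu\alpha,\ \alpha>0\},\qquad
 \cC_-=\{|\beta|<\mu\alpha\}.
\]
For $\lambda>0$ we have $\cC_+={\cal P}$. Since $n\ge2$, the cones $\cC_+$ and
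$\cC_0$ are connected. Their convex hulls satisfy
\begin{equation}\label{hull}
 {\rm conv}\,\cC_+={\cal P},\qquad
 {\rm int}\,{\rm conv}\,\cC_0=\cC_-\quad(\lambda<0).
\end{equation}
These two relations are the source of the equivalences in sections 5 and 6.

\section{Continuous coordinates for arbitrary profiles}

We describe a wave by $Q$ and a primitive $F$ of its profile, $H=2\partial_uF$.
Let $J=[u_-,u_+]$ with $u_-<0<u_+$. We call $(Q,F)$ {\it data} if
$Q:J\to\cA$ and $F:J\to C^\infty(B)$ are measurable, $\Delta F+n\lambda F=0$, and
\begin{equation}\label{bounds}
 c\le Q\le c^{-1}\ \mbox{ on }B,\qquad \|F(u)\|_{C^j(B)}\le c_j\quad(j=0,1,\dots)
\end{equation}
for positive constants $c$, $c_j$. A family of data is {\it uniformly bounded} if
the constants are the same for all its members. An impulse is a jump of $F$.

Suppose first that the data are smooth. A null geodesic transversal to the fronts
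has tangent $T=\rho^{-1}(e_++P^ie_i+\half|P|^2k)$. We use $u$ as its parameter,
denote $\d/\d u$ by a dot, and write $S(u)$ for the affine parameter. From
(\ref{conn}),
\begin{equation}\label{geo}
\begin{aligned}
 &\dot x=QP-w\nabla Q,\qquad \dot w=\half Q(|P|^2+\lambda w^2)+\half H,\\
 &\nabla_{\dot x}P=(\nabla Q\cdot P)P-\half(|P|^2-\lambda w^2)\nabla Q+\half\nabla H,\\
 &\dot\rho=\rho\,(\nabla Q\cdot P+\lambda Qw),\qquad \dot S=\rho Q .
\end{aligned}
\end{equation}
Here $\nabla_{\dot x}P$ is the covariant $u$-derivative along the curve $x(u)$. Now put
\[
 w=\tilde w+F(u,x),\qquad P=\tilde P+\nabla F(u,x) .
\]
In the equations for $\tilde w$ and $\tilde P$, the terms $\half H$ and
$\half\nabla H$ are replaced by $-\nabla F\cdot\dot x$ and
$-(\nabla\nabla F)\dot x$. The resulting system for $(x,\tilde w,\tilde P,\rho,S)$
is {\it linear in $Q$ and contains no $u$-derivative of $Q$ or $F$}. It therefore
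makes sense for all data. Its solutions are Lipschitz in $u$ and smooth in the
initial values.

We choose a smaller concentric closed ball $B'$ and $V_0>0$, and label the
geodesics by $\xi=(y,V)\in N=B'\times[-V_0,V_0]$ through
\[
 x=y,\qquad \tilde w=V,\qquad \tilde P=0,\qquad \rho=1,\qquad S=0
 \qquad\mbox{at }u=0 .
\]
The data are called {\it regular} if, for all $\xi\in N$, the solution exists on
$J$, stays in the interior of $B$, and has $\det(\partial x/\partial y)\ne0$. This
always holds if $J$ is {\it short}, meaning that its length is below a bound
depending only on $B$, $N$ and the constants in (\ref{bounds}).

Let $\d'$ and $\nabla'$ denote the ordinary and covariant differentials with
respect to $\xi$ at fixed $u$. For a family of null geodesics,
$g(T,\partial_\xi)$ is constant along each geodesic. Evaluating it at $u=0$ gives
$-\d V$, that is,
\begin{equation}\label{gauss}
 \d'w=P\cdot\d'x+\rho\,\d V .
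\end{equation}
For regular data it follows that $(u,\xi)$ are local coordinates. In them
$\partial_u=\rho QT$, so $g=|\d'x|^2-2\rho Q\,\d u\,\d V$. Replacing $u$ by
$s=S(u,\xi)$ we obtain
\begin{equation}\label{rosen}
 g=-2\,\d s\,\d V+G,\qquad G=|\d'x|^2+2\,\d'S\,\d V ,
\end{equation}
on the domain $\cD=\{(s,\xi):\ S(u_-,\xi)<s<S(u_+,\xi),\ \xi\in N\}$. This metric
is Lorentzian, with $\det g=-\det G_{yy}<0$. For regular data that are not smooth
we take (\ref{rosen}) as the definition of $g$.

The first derivatives of $g$ do not involve $Q$ explicitly. Indeed, (\ref{geo}),
$\cT Q=0$ and (\ref{gauss}) give
\begin{align*}
 \partial_u|\d'x|^2&=2\,\d'x\cdot\nabla'(QP-w\nabla Q)\\
 &=2Q\,(\d'x\cdot\nabla'P+\lambda w|\d'x|^2)-2\rho\,\d'Q\,\d V .
\end{align*}
The last term cancels against part of $2\,\d'(\rho Q)\,\d V$. Hence
$\partial_uG=\rho QK$, where
\begin{equation}\label{K}
 K=\frac2\rho\Big[\d'x\cdot\nabla'\tilde P+\lambda\tilde w|\d'x|^2+\d'\rho\,\d V
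   +(\cT F)(\d'x,\d'x)\Big] .
\end{equation}
In the coordinates $(s,\xi)$ this means
\begin{equation}\label{dG}
 \partial_sG=K,\qquad
 \partial_\xi G\big|_s=\partial_\xi G\big|_u-K\,\partial_\xi S .
\end{equation}

\begin{proposition}\label{P1}
Let $(Q,F)$ be regular data. Let $(Q_m,F_m)$ be uniformly bounded data such that
$\int_0^uQ_m\to\int_0^uQ$ uniformly in $u$, and
$\int_J\|F_m-F\|_{C^j}\,\d u\to0$ for every $j$. Then $(Q_m,F_m)$ is regular for
large $m$, and the following hold on every compact subset of $\cD$.
\begin{itemize}
\item[(a)] The metrics $g_m$ are uniformly Lipschitz. They converge to $g$
uniformly and in $W^{1,p}$ for all $p<\infty$.
\item[(b)] If $F_m=F$ is smooth, the $g_m$ are bounded in $W^{2,\infty}$ and
converge to $g$ in $C^{1,\sigma}$ for all $\sigma<1$.
\end{itemize}
Moreover, if $J$ is short, the metrics of two data $(Q,F)$ and $(Q,\hat F)$ satisfy
\begin{equation}\label{rate}
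 \sup|g-\hat g|\le C\int_J\|F-\hat F\|_{C^4}\,\d u
\end{equation}
on their common domain, where $C$ depends only on $B$, $N$ and the constants in
(\ref{bounds}).
\end{proposition}

\begin{proof}
Use a fixed chart on $B$. Let $\zeta$ list the unknowns
$(x,\tilde w,\tilde P,\rho,S)$ and their $\xi$-derivatives up to second order. It
obeys a system $\dot\zeta=Q^rX_r(\zeta,F)$, where $Q^r(u)$ are the components of
$Q$ in a basis of $\cA$. The $X_r$ depend smoothly on $\zeta$ and on the
derivatives of $F$ at $x$ up to fourth order. Thus
\[
 \zeta_m-\zeta=\int_0^uQ_m^r\,[X_r(\zeta_m,F_m)-X_r(\zeta,F)]
   +\int_0^u(Q_m^r-Q^r)\,X_r(\zeta,F) .
\]
The hypotheses imply $Q_m\to Q$ weakly-$*$ in $L^\infty(J)$. The functions
$1_{[0,u]}X_r(\zeta(\cdot,\xi),F)$ depend continuously on $(u,\xi)$ in $L^1(J)$,
so they form a compact set. The second integral therefore tends to zero uniformly
in $(u,\xi)$. As long as $\zeta_m$ stays in a fixed compact neighbourhood of the
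range of $\zeta$, the first integrand is bounded by
$C(|\zeta_m-\zeta|+\|F_m-F\|_{C^4})$. By Gronwall's inequality, $\zeta_m$ exists
on $J\times N$ for large $m$ and converges uniformly to $\zeta$. In particular
$(Q_m,F_m)$ is regular. The $\xi$-derivatives of higher order satisfy linear
equations with bounded coefficients, and so they are bounded as well.

It follows that $G_m$, $S_m$ and their first $\xi$-derivatives converge uniformly
on $J\times N$. By (\ref{K}), $K_m$ is bounded and converges to $K$ in
$L^1(J\times N)$. Apply this first to mollifications in $u$ of arbitrary regular
data. The identity $G(u)-G(0)=\int_0^u\rho QK$ passes to the limit, so (\ref{dG})
holds almost everywhere for all regular data.

The maps $(u,\xi)\mapsto(S_m,\xi)$ are uniformly bi-Lipschitz, because
$\dot S_m=\rho_mQ_m$ is bounded above and below. They converge uniformly, and so
do their inverses $u_m(s,\xi)$. Hence $g_m\to g$ uniformly, and the derivatives
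(\ref{dG}) are uniformly bounded. Next,
\[
 \|K_m\circ u_m-K\circ u_m\|_{L^1}\le C\|K_m-K\|_{L^1}\to0 .
\]
Also $K\circ u_m\to K\circ u$ in $L^1$, as one sees by approximating $K$ in $L^1$
by continuous functions. So the derivatives (\ref{dG}) converge in $L^1$. Being
bounded, they converge in every $L^p$. This proves (a).

If $F_m=F$ is smooth, the right-hand sides of (\ref{dG}) are smooth functions of
$u$ and $\zeta_m$, independent of $m$. They are uniformly Lipschitz in $(u,\xi)$,
and hence in $(s,\xi)$. Now (b) follows from the Arzel\`a--Ascoli theorem.

For two data with the same $Q$ the second integral above is absent. Gronwall's
inequality then bounds $\zeta-\hat\zeta$ by the right-hand side of (\ref{rate}).
The same bound holds for the difference of the inverse functions $u(s,\xi)$. Since
$G$ is Lipschitz in $u$, (\ref{rate}) follows.
\end{proof}

Under the convergence in (a) the Christoffel symbols converge in $L^2$, so the
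curvature converges as a distribution \cite{GT}. By mollification, all regular
data thus define Lipschitz solutions of the vacuum equations.

\section{Equivalence of all the subclasses for one impulse}

We show in this section that every sandwich wave of the class tends to the metric
\begin{equation}\label{gf}
 g_f=-2\,\d s\,\d V+\lambda s^2\,\d V^2
   +\big|\,(1+\lambda sV)\,\d y+s\Theta(s)\,(\cT f)\,\d y\,\big|^2 ,
\end{equation}
where $\Theta$ is the Heaviside function and $2f$ is the integral of the profile.
The function $Q$, and with it the subclass, does not appear in (\ref{gf}).

\begin{theorem}\label{T1}
Let $(Q_\varepsilon,F_\varepsilon)$ be uniformly bounded smooth data with
$F_\varepsilon=0$ for $u\le-\varepsilon$ and $F_\varepsilon=f$ for
$u\ge\varepsilon$. On a region $|s|\le s_0$, $\xi\in N$ independent of
$\varepsilon$, the corresponding vacuum metrics (\ref{rosen}) satisfy
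\[
 \sup|g_\varepsilon-g_f|\le C\varepsilon,\qquad
 g_\varepsilon\to g_f\ \mbox{ in }W^{1,p}\ \mbox{ for all }p<\infty .
\]
\end{theorem}

\begin{proof}
Take $J$ short. Consider first any interval on which $Q$ is smooth and $F$ is
independent of $u$. There $(x,w,P,\rho,S)$ solves (\ref{geo}) with $H=0$, and
(\ref{emb}) maps the geodesics to straight lines. At the end point $u_*$, where
$A=0$, the vectors $e_i$, $k$ and
\[
 e_+=Q^{-1}(\partial_u-w\nabla Q+\half\lambda Qw^2\partial_w)
\]
are mapped to $(0,0,e_i)$, $(0,1,0)$ and $(1,\half\lambda w^2,\lambda wx)$,
respectively. The lines are therefore
\begin{equation}\label{line}
 (Z^+,Z^-,Z)=(0,w,x)+\frac{s-S}{\rho}
 \Big(1,\ \half(|P|^2+\lambda w^2),\ P+\lambda wx\Big) ,
\end{equation}
with $x,w,P,\rho,S$ evaluated at $u_*$. This formula does not contain $Q$.

Now let $F=\Theta(u)f$, with $Q$ smooth. For $s>0$ we insert $x=y$, $w=V+f$,
$P=\nabla f$, $\rho=1$, $S=0$ in (\ref{line}). The ambient differential of $P$ is
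$(\nabla\nabla f)\,\d y-\lambda y\,\d f$. At fixed $s$ we thus have $\d Z^+=0$ and
\[
 \d Z=(1+\lambda sV)\,\d y+s(\cT f)\,\d y+\lambda s\,y\,\d V .
\]
The last term is orthogonal to the others and has square $\lambda s^2\d V^2$. For
$s<0$ the same holds with $f=0$. So the data $(Q,\Theta f)$ give exactly $g_f$. By
mollification and Proposition~\ref{P1} this remains true for measurable $Q$.

Applying (\ref{rate}) to $(Q_\varepsilon,F_\varepsilon)$ and
$(Q_\varepsilon,\Theta f)$ gives the uniform estimate. Every sequence
$\varepsilon\to0$ has a subsequence along which $Q_\varepsilon$ converges
weakly-$*$ to some $Q$. Along it $g_\varepsilon\to g_f$ in $W^{1,p}$ by
Proposition~\ref{P1}(a). The limit is always the same, so the whole family
converges.
\end{proof}

The value $p=\infty$ cannot be reached unless $\cT f=0$, because $\partial_sg_f$
jumps by $2\cT f$. The profile need not be a product of a function of $u$ and a
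function of $x$. The function $Q_\varepsilon$ may depend on $\varepsilon$ and may
even pass from one subclass to another inside the sandwich. For $n=2$ and the
canonical choices of $Q$, the fact that (\ref{gf}) is independent of $Q$ is the
equivalence found in \cite{P98}. In that dimension (\ref{gf}) describes the same
waves as the continuous metrics of \cite{P98,PG}.

\section{Trains of impulsive waves}

By a {\it train} we mean the metric of regular data with smooth $Q$ and
\[
 F=\sum_{j=1}^M\Theta(u-u_j)f_j,\qquad 0=u_1<\dots<u_M<u_+,\qquad
 \cT f_j\not\equiv0 .
\]
It belongs to a subclass if $Q$ satisfies the corresponding condition on all of
$J$. We define its {\it chords} by
\[
 A_j=\int_{u_j}^{u_{j+1}}Q\,\d u\in\cA,\qquad j=1,\dots,M-1 .
\]
Isometries between trains are understood to be $C^{1,1}$ diffeomorphisms, so that
they preserve the distributional curvature.

\begin{theorem}\label{T2}
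\begin{itemize}
\item[(a)] Two trains with the same $F$ and the same chords have the same metric
on their common domain.
\item[(b)] On any compact subset of $\cD$, every train coincides with a train of
the subclass $I$. For $\Lambda<0$, every train of the subclass $II$ coincides with
one of the subclass $III$.
\item[(c)] The sign of $\kappa(A_j)$ is an isometry invariant of the gap between
the $j$-th and the $(j+1)$-th impulse.
\end{itemize}
Consequently, for every $M\ge2$ the trains of $M$ impulses satisfy
\[
 PP\subsetneq PK\quad(\Lambda=0),\qquad
 II\subsetneq III\subsetneq I\quad(\Lambda<0).
\]
\end{theorem}

We need the following lemma, which will be used again in section 6.

\begin{lemma}\label{L1}
Let $\cC$ be $\cC_+$, or let $\lambda<0$ and $\cC=\cC_0$. Let
$Q:J\to{\rm int}\,{\rm conv}\,\cC$ be smooth. Then there are smooth maps $Q_m$ from
$J$ into a fixed compact subset of $\cC$ such that $\int_0^uQ_m\to\int_0^uQ$
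uniformly. They can be chosen to have the same integrals as $Q$ over the intervals
$[u_j,u_{j+1}]$.
\end{lemma}

\begin{proof}
By compactness, $Q(J)$ lies in the interior of the convex cone generated by
finitely many points of $\cC$. As $\cC$ is connected, there is a smooth loop
$L:\mathbb R/\mathbb Z\to\cC$ through these points. The linear map
$\varphi\mapsto\int_0^1\varphi(t)L(t)\,\d t$ from smooth periodic functions to
$\cA$ is onto. Let $E$ be a linear right inverse.

The positive functions are mapped onto a convex set whose closure contains the
above cone, so this set contains $Q(J)$. If $\varphi_0>0$ is mapped to $Q(u_0)$,
then $\varphi_0+E(Q(u)-Q(u_0))$ is mapped to $Q(u)$ and is positive for $u$ near
$u_0$. A partition of unity on $J$ gives a smooth $\varphi(u,t)>0$ with
$\int_0^1\varphi(u,t)L(t)\,\d t=Q(u)$. We set
\[
 Q_m(u)=\varphi(u,mu)\,L(mu) .
\]
These values lie in a fixed compact subset of the cone $\cC$. Averaging over
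periods gives $\int_0^u(Q_m-Q)=O(1/m)$.

To correct the integrals, add $\sum_jh_j(u)\,(Eb_j)(t)$ to $\varphi$, where
$b_j\in\cA$ and $h_j$ is a bump function of unit integral in $(u_j,u_{j+1})$. The
resulting change of the $j$-th integral is a linear function of $b_j$, which tends
to the identity as $m\to\infty$. So the errors can be cancelled with
$b_j=O(1/m)$, and $\varphi$ stays bounded away from zero for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
(a) At $u_j$ the variables $x,\rho,S$ are continuous, while $w$ and $P$ jump by
$f_j$ and $\nabla f_j$. These are the Penrose junction conditions, and they do not
involve $Q$. In the following gap the metric is the pull-back of the ambient metric
by (\ref{line}). Each line leaves the gap at its unique intersection with
$\ell_{A_j}=0$, which fixes the new value of $S$. The new $x$ and $w$ are read off
from (\ref{emb}) with $A=A_j$. The new $P$ and $\rho$ are fixed by the restriction
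of $g(T,\cdot)$ to the front, which equals $\rho^{-1}(P\cdot\d x-\d w)$. All of
these depend on $Q$ only through $A_j$. Induction on $j$ proves (a), the two outer
regions being given by (\ref{line}) as well.

(b) By (\ref{hull}) we may apply Lemma~\ref{L1} with $\cC=\cC_+$ in the first case
and $\cC=\cC_0$ in the second. By Proposition~\ref{P1} the data $(Q_m,F)$ are
regular for large $m$, and their domain contains the given compact set. By (a) the
metric is unchanged.

(c) By (\ref{K}), $\partial_sG$ jumps across the $j$-th front by
$2\rho^{-1}(\cT f_j)(\d'x,\d'x)$. This produces a $\delta$-term in the curvature
components with two indices $s$. The function $f_j$ solves an elliptic equation
with analytic coefficients, so $\cT f_j\ne0$ on a dense set. The impulsive fronts
therefore form the support of $\cW$, and an isometry maps fronts to fronts and
gaps to gaps.

Within a gap the isometry is smooth. In the representation (\ref{emb}) it is the
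restriction of an isometry of the background, which carries the two bounding
hyperplanes to those of the other gap. These hyperplanes are $Z^+=0$ and
$\ell_{A_j}=0$, and $Z^+>0$, $-\ell_{A_j}>0$ in the gap. This condition fixes the
two defining functions up to positive factors and order. The ambient scalar product
of their gradients is $\half\kappa(A_j)$, so its sign is invariant.

Finally, the inclusions follow from (b). For $\lambda\le0$ the cones $\cC_-$ and
$\cC_-\cup\cC_0$ are convex. So all chords have $\kappa<0$ in the subclass $II$,
and $\kappa\le0$ in the subclasses $III$ and $PP$. On the other hand, a train with
constant $Q$ has chords proportional to $Q$. Choosing $\kappa(Q)=0$ or
$\kappa(Q)>0$ and using (c), we see that the inclusions are strict.
\end{proof}

The coincidence of the subclasses is thus special to one impulse. In Minkowski
space two impulses already give waves that are not {\it pp}-waves, and it is the
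Kundt subclass which contains every train.

\section{Approximate equivalence for smooth profiles}

For smooth profiles the invariant (\ref{chi}) separates the subclasses. We now show
that it cannot be recovered from an approximate knowledge of the metric and its
connection.

\begin{theorem}\label{T3}
Let $g$ be a smooth wave. Every point has a neighbourhood on which the following
hold, with convergence in $C^{1,\sigma}$ for all $\sigma<1$.
\begin{itemize}
\item[(a)] $g$ is a limit of smooth waves of the subclass $I$.
\item[(b)] If $\Lambda<0$ and $\kappa\le0$, then $g$ is a limit of smooth waves of
the subclass $II$, and also of smooth waves of the subclass $III$.
\end{itemize}
In (a), and in (b) when $\kappa<0$, the approximating metrics can be chosen bounded
in $W^{2,\infty}$, so that their curvature is uniformly bounded.
\end{theorem}

\begin{proof}
Let the point have coordinates $(0,o,w_0)$. Choose $B$ small, $V_0>|w_0|$, $J$
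short and $F=\half\int_0^uH\,\d u$. Then $(s,\xi)$ is a smooth chart of $g$ near
the point. For (a), take $Q_m$ from Lemma~\ref{L1} with $\cC=\cC_+$, and apply
Proposition~\ref{P1}(b) to $(Q_m,F)$. If $\kappa<0$, the same argument with
$\cC=\cC_0$ gives approximations of the subclass $III$. If only $\kappa\le0$, add
$1/m$ to the component $\alpha$ of $Q$. This gives data in $\cC_-$, whose metrics
belong to $II$ and converge to $g$ by Proposition~\ref{P1}(b). Each of them is a
limit of waves of the subclass $III$, and a diagonal sequence completes the proof.
\end{proof}

The simplest example is explicit. The canonical wave of the subclass $II$ has
$\alpha=1$, $\beta=0$. Keep its profile $H$ and take
\[
 \alpha=1,\qquad \beta=b\,(\cos mu,\ \sin mu,\ 0,\dots,0) .
\]
These waves belong to $III$ for $b=\mu$ and to $I$ for $\mu<b<\nu$. In both cases
they converge to the given wave as $m\to\infty$, by Proposition~\ref{P1}(b). In the
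notation of \cite{P98}, the waves $PK(\Lambda^-)III$ with phase $\omega(u)=mu$ tend
to the wave $PK(\Lambda^-)II$ with the same $H$. The invariant $\chi$ vanishes
along this whole sequence, but it is negative in the limit.

\section{Obstructions to further equivalence}

We conclude by showing that Theorem~\ref{T3} cannot be improved, either by adding
relations between the subclasses or by strengthening the topology in the H\"older
scale. In this section the approximating waves may be written in arbitrary
coordinates, and no bounds on their data are assumed.

\begin{theorem}\label{T4}
Let $g_m$ and $g$ be smooth waves on an open subset of $\mathbb R^D$, with
$g_m\to g$ uniformly and in $W^{1,2}$. Let $z$ be a point at which the Weyl tensor
of $g$ is non-zero.
\begin{itemize}
\item[(a)] If all $g_m$ have $\kappa\le0$, then $g$ has $\kappa\le0$ near $z$.
\item[(b)] If all $g_m$ belong to $III_K$ or to $PP$, then so does $g$ near $z$.
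\item[(c)] If $g_m\to g$ in $C^2$, then $\chi_m(z)\to\chi(z)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Work in a small ball around $z$ on which $\cW\ne0$, with a linear coordinate
$x^0$ whose level sets are uniformly spacelike for $g$, and hence for $g_m$ with
$m$ large. In (\ref{rec}) normalize $k_m^0=1$ and $\tau_m^0=0$. Then $k_m$ is
bounded. So is $\tau_m$, because it is tangent to the level sets and
$g_m(\tau_m,\tau_m)\le-\lambda$ by (\ref{chi}). The component $b=0$ of (\ref{rec})
determines $\eta$, and for each $m$ we obtain
\begin{equation}\label{dk}
 \partial_ak^b=-\Gamma^b_{ac}k^c-k_a\tau^b+\eta_ak^b,\qquad
 \eta_a=\Gamma^0_{ac}k^c .
\end{equation}
The Christoffel symbols converge in $L^2$, so $k_m$ is bounded in $W^{1,2}$. Along
a subsequence, $k_m\to k$ weakly in $W^{1,2}$ and almost everywhere, and
$\tau_m\to\tau$ weakly-$*$ in $L^\infty$. Then $k$ is null, $\tau$ is orthogonal
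to it, and (\ref{dk}) holds in the limit. Since $g$ is positive definite on the
level sets, convexity gives $g(\tau,\tau)\le-\lambda$ almost everywhere.

It remains to identify $k$. The identity $\cW_m{}^a{}_{bcd}\,k_m^b=0$ consists of
terms of the form $(\partial\Gamma_m)k_m$, $\Gamma_m\Gamma_mk_m$ and
$\lambda g_mk_m$. The last two kinds converge in $L^1$. The first equals
$\partial(\Gamma_mk_m)-\Gamma_m\partial k_m$. It converges as a distribution,
because $\Gamma_m$ converges strongly and $\partial k_m$ weakly in $L^2$. Hence $k$
annihilates $\cW$ almost everywhere. By section 2A it is the principal null vector
of $g$ with $k^0=1$, and in particular it is smooth. By (\ref{dk}), $\tau$ and
$\eta$ are then the corresponding fields of $g$. So $\chi\le0$.

(b) These waves have $\kappa=0$, so the preceding argument applies. The forms
$\varpi_m=\tau_m-\eta_m$ are closed and converge weakly to $\varpi$. Therefore
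$\d\varpi=0$, and the claim follows from section 2B.

(c) Now $\cW_m\to\cW$ uniformly. Every limit of the null directions $k_m(z)$
annihilates $\cW(z)$, so these directions converge to that of $k(z)$. We can
therefore choose $g_m$-null frames at $z$, with $e_-$ along $k_m$, which converge
to such a frame for $g$. For $y\in\mathbb R^n$, $|y|\le r$, transport the $m$-th
frame parallelly along the $g_m$-geodesic with initial velocity $y^ie_i$, for unit
time. If $r$ is small, the end points and the transported frames converge uniformly
in $y$. So the components $\Psi^m_{ij}(y)=\cW_m(e_i,e_+,e_j,e_+)$ converge
uniformly to $\Psi_{ij}(y)$.

By (\ref{conn}) these geodesics stay in the front through $z$ and project to the
radial geodesics of a ball of radius $r$ in $\Sigma$. The vectors $e_i$ project to
a radially parallel frame, and $e_-$ remains a constant multiple of $\partial_w$.
We identify all these balls by means of $y$. By (\ref{curv}), $Q_m\Psi^m$ is then
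a Codazzi tensor on a fixed ball, where $Q_m\in\cA$ is positive. Likewise $Q\Psi$
is a Codazzi tensor. We rescale by constants so that $Q_m(0)=Q(0)=1$.

Positivity gives $|\nabla Q_m(0)|<\nu(r)$, so every subsequence of $Q_m$ has a
limit point $Q_\infty\in\cA$. The Codazzi equation is linear and passes to uniform
limits, so it holds for $Q_\infty\Psi$. Subtracting the equation for $Q\Psi$
multiplied by $\phi=Q_\infty/Q$, we get
\[
 \phi_{,l}\Psi_{ij}=\phi_{,i}\Psi_{lj} .
\]
As $\Psi$ is trace-free, contraction over $i,j$ gives $\Psi_{lj}\phi_{,j}=0$.
Contraction with $\phi_{,l}$ then gives $|\nabla\phi|^2\Psi_{ij}=0$. Since
$\Psi(0)\ne0$, we have $\nabla\phi(0)=0$, and so $Q_\infty=Q$. Thus $Q_m\to Q$ and
$\chi_m(z)=\kappa(Q_m)\to\kappa(Q)=\chi(z)$.
\end{proof}

By (c), a wave of the subclass $II$ with $\cW\ne0$ is not a $C^2$ limit of waves
of the subclasses $I$ or $III$. For smooth metrics, convergence in the $C^{1,1}$
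norm is the same as $C^2$ convergence. The range $\sigma<1$ in Theorem~\ref{T3} is
therefore optimal.

Theorems~\ref{T3} and~\ref{T4} together determine the local closure of every
subclass among smooth waves, near points where $\cW\ne0$. In every topology between
$C^0\cap W^{1,2}$ and $C^{1,\sigma}$, $\sigma<1$, the result is the same:
\[
 P(\Lambda)\ \left\{\begin{array}{ll}
 \Lambda=0: & \overline{PP}=PP\ \subsetneq\ \overline{PK}=P(0),\\[4pt]
 \Lambda>0: & \overline{I}=I=P(\Lambda),\\[4pt]
 \Lambda<0: & \overline{III_K}=III_K\ \subsetneq\
   \overline{II}=\overline{III}=\{\kappa\le0\}\ \subsetneq\ \overline{I}=P(\Lambda).
 \end{array}\right.
\]

\end{document}
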